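# Gaussian Coding Limits under Heavy-Tailed Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impulsive noise is common in communication, and often little is known about it beyond its power. Among noises of a given power, Gaussian noise minimizes capacity. The known finite-blocklength guarantees are much weaker: they assume higher moments, and their second-order term deteriorates without bound as the kurtosis grows. Can a receiver that knows only a second-moment bound match the Gaussian channel at finite blocklength? We show that it can. Our receiver clips the output at a diverging level, applies a small data-driven correction, and selects the nearest codeword. A single deterministic code then carries $nC-\sqrt{nV}Q^{-1}(\varepsilon)+\frac12\log n+O(1)$ nats under every i.i.d. noise of the given power, where $C$ and $V$ are the Gaussian capacity and dispersion. All three terms are optimal. With shared randomness, the same holds for dependent noise with bounded conditional second moments. Down to exponentially small $\varepsilon$, the loss relative to the Gaussian channel is $O(\log(e/\varepsilon))$ nats, and this order cannot be improved in general. The receiver also transfers any given spherical code from Gaussian to heavy-tailed noise with asymptotically no increase in error probability, provided $\log(1/\varepsilon)=o(n^{1/3})$.

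## 1 Introduction

Most communication systems are designed for Gaussian noise, although interference and impulsive disturbances are far from Gaussian. The usual justification goes back to Shannon (1948): for a given power, no additive noise has a smaller capacity. Systems with short delays, however, operate visibly below capacity. On the Gaussian channel, the largest number of messages that can be sent in $n$ uses with error probability $\varepsilon$ satisfies

$$\log M_G^*(n,\varepsilon)=nC-\sqrt{nV}\,Q^{-1}(\varepsilon)+\tfrac12\log n+O(1),\tag{1.1}$$

where $Q$ is the standard normal tail function (Hayashi, 2009; Polyanskiy, Poor and Verdú, 2010; Tan and Tomamichel, 2015). Shannon's argument protects only the first term.

The robustness of Gaussian designs has been studied from several directions. Lapidoth (1996) showed that Gaussian codebooks with nearest neighbor decoding achieve $C$ for every stationary ergodic noise of the same power. Shomorony and Avestimehr (2013) used orthogonal transforms to extend the worst-case property of capacity to networks. Scarlett, Tan and Durisi (2017) found the second-order term of nearest neighbor decoding for i.i.d. noise with six moments. Their analysis was extended to joint source-channel coding by Zhou, Tan and Motani (2017) and to multiple access by Wang, Bai, Wu and Zhou (2024). For uncertain channels on finite alphabets, dispersion was studied by Polyanskiy (2013) and Kosut and Kliewer (2018).

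These results do not give (1.1) under a power constraint alone. The dispersion of nearest neighbor decoding increases linearly with the kurtosis of the noise, so its supremum over the class is infinite. A fixed non-Gaussian law has capacity above $C$, but that margin is not uniform. The worst law may depend on the blocklength and on the code. It may, for instance, put much of its power into spikes that occur about once per block. To our knowledge, even the second-order term of this compound channel has not been determined.

Does the worst-case property of Gaussian noise extend to the rest of (1.1)? In this paper we answer the question affirmatively. The reason is that a noise with non-Gaussian kurtosis can be partly removed by a nonlinear estimator. An excess kurtosis $k$ costs about $|k|\sqrt n$ nats through larger fluctuations, but denoising returns about $nk^2$ nats, so the net loss is bounded. We establish this balance for each realization of the noise, which allows us to treat dependent noise as well.

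The comparison also holds code by code. After a random rotation, any spherical code retains its Gaussian error guarantee up to a factor $1+o(1)$ when $\log(1/\varepsilon)=o(n^{1/3})$. Its decoder is unchanged apart from the rotation and a linear-time front end.

Section 2 introduces the receiver and bounds the tail of its squared error. Section 3 transfers Gaussian codes to general noise. Section 4 determines the maximal code size, and Section 5 shows that the order of the remaining loss is sharp. The proofs are collected in Section 6.

## 2 Clipped receiver

We consider the channel

$$y=x+Z,\qquad x\in\mathbb R^n,\quad \|x\|^2\le np,\tag{2.1}$$

where $Z$ is independent of the message and of any randomness shared by the encoder and decoder. Our only condition on its law is

**(C1)** $\ \mathrm E[Z_i^2\mid Z_1,\dots,Z_{i-1}]\le q$ almost surely, for $1\le i\le n$.

The noise need not be centered, symmetric or stationary. We rescale so that $p+q=1$, with $0<p<1$. Then $C=-\frac12\log q$ and $V=(1-q^2)/2$. Let $\mathbb S$ be the sphere of radius $\sqrt{np}$.

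The receiver has one tuning parameter $\Lambda\ge1$. Put

$$\theta=\Lambda/\sqrt n,\quad \tau=\log(1/\theta),\quad \lambda_0=\theta^{1/4},\quad \delta=e^{-\Lambda^2},\quad \rho=\Lambda^3/\sqrt n .$$

The letters $K$ and $c$ denote positive constants that depend only on $p$ and may change between occurrences. Throughout, $\theta$ is smaller than a sufficiently small such constant. In particular, $n\ge\theta^{-2}$ is large.

Let $\psi_a(t)=\max\{-a,\min(t,a)\}$ be the score function of Huber (1964). Functions and powers act on vectors coordinatewise. Given $y$, compute

$$u=\psi_\tau(y),\quad h=u^3-3u,\quad A=p\sum_i(u_i^4-6u_i^2+3),\quad H=n+\|h\|^2,$$

$$\lambda_1=\psi_{\lambda_0}(A/H),\qquad \lambda_2=\lambda_0\min\Big\{1,\Big(\frac1n\sum_iu_i^6-(8/p)^6\Big)_+\Big\}.$$

We estimate the input by

$$\hat x(y)=pu-\tfrac12(\lambda_1h+\lambda_2u^5),\tag{2.2}$$

and decode to the codeword nearest to $\hat x(y)$. Ties count as errors.

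The term $pu$ is a clipped version of the best linear estimator. A diverging clipping level, which gives exponential concentration with vanishing bias, was used for means by Catoni (2012) and for regression by Fan, Li and Wang (2014). The coefficient $\lambda_1$ responds to kurtosis. By the identity of Stein (1981), the observable $A$ estimates the correlation between $h$ and the residual $pu-x$. The coefficient $\lambda_2$ is active only when the empirical sixth moment is large. Denoising before nearest neighbor decoding was analyzed at first order, for a known channel, by Wang and Zhang (2020).

Let $X$ be uniform on $\mathbb S$ and independent of $Z$. We measure the error of (2.2) by

$$J=J(X,Z)=\frac{\|X-\hat x(X+Z)\|^2-npq}{2pq}.$$

We first bound $J$ for a fixed noise vector $z$. Write $\tilde z=\psi_{2\tau}(z)$ and

$$\xi_i=\frac p2\Big(\frac{\tilde z_i^2}q-1\Big),\qquad S=\sum_i\xi_i,\qquad \sigma^2=p\|\tilde z\|^2,$$

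$$\kappa=p\sum_i(\tilde z_i^4-6q\tilde z_i^2+3q^2),\qquad m=n+\sum_i\tilde z_i^6 .$$

**Lemma 1.** *There is a constant $K_1$ with the following property. For each $z\in\mathbb R^n$, one can construct $X$ together with a standard normal $g$ and a variable $R\ge0$, independent of $g$, with $\mathrm Ee^{cR}\le e^{K\Lambda^2}$. On an event $\mathcal E$ of probability at least $1-Ke^{-n\theta}$, we have $g^2+R\le Kn\theta$ and:*

*(a) if $m\le K_1n$, then for every $0\le\mu\le c\lambda_0$,*

$$J(X,z)\le S+\sigma g+K(g^2+R)-\mu|\kappa|+Kn\mu^2;$$

*(b) if $m>K_1n$, then $J(X,z)\le S-cn\lambda_0$.*

Optimizing over $\mu$ in (a) gives a gain that is a Huber function of $\kappa$. To compare this gain with the fluctuations of $S$, we use the function

$$F(w)=Q(w)+\delta .$$

The floor $\delta$ makes its relative variation uniformly small.

**Lemma 2.** *For all real $w$ and any constant $a>0$, the following hold, with $K$ allowed to depend on $a$.*

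*(a) $|F^{(k)}(w)|\le K\Lambda^kF(w)$ for $1\le k\le4$.*

*(b) $F\big(w-\min\{aw^2/\sqrt n,\,|w|/4\}\big)\le e^{K\rho}F(w)$.*

*(c) If $R\ge0$ and $\mathrm Ee^{R/a}\le e^{a\Lambda^2}$, then $\mathrm EF(w-aR/\sqrt n)\le e^{K\rho}F(w)$.*

The two lemmas lead to a Gaussian tail bound with the exact variance.

**Theorem 1.** *Under (C1), for every real $s$,*

$$\mathrm P(J\ge s\sqrt{nV})+\delta\le e^{K\rho}F(s).$$

## 3 Transfer of Gaussian codes

For Gaussian noise, the error probability of a spherical code is governed by the angle $\Theta_G$ between $x\in\mathbb S$ and $x+Z$, where $Z\sim N(0,qI_n)$. The next lemma reverses Theorem 1 for this angle. Let $s_*=2\sqrt{n\theta}$. For $|s|\le s_*$, let $\gamma_s$ be the acute angle with

$$\sin^2\gamma_s=q\big(1+2s\sqrt{V/n}\big).$$

**Lemma 3.** *For $|s|\le s_*$, we have $\mathrm P(\Theta_G\ge\gamma_s)+\delta\ge e^{-K\rho}F(s)$.*

From now on, for a target error probability $\varepsilon\in(0,1)$, we take

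$$L=\log(e/\varepsilon),\qquad \Lambda^2=2L .$$

The standing assumption on $\theta$ becomes $L\le cn$.

**Theorem 2.** *Let $\mathbf x_1,\dots,\mathbf x_M\in\mathbb S$ be distinct codewords whose maximum likelihood error probability under $N(0,qI_n)$ noise is at most $\varepsilon$, where $L\le cn$. Let $O$ be a shared uniformly random orthogonal matrix. Transmit $O\mathbf x_j$ for message $j$, and decode to the codeword nearest to $O^T\hat x(y)$. Under every noise satisfying (C1), the error probability is at most*

$$\varepsilon\exp\big(KL^{3/2}/\sqrt n\big).$$

*This holds for both the average and the maximal error criterion.*

No assumption is made on the rate or the structure of the code. For fixed $\varepsilon$, the bound is $\varepsilon+O(n^{-1/2})$.

## 4 Maximal code size

Let $M^*(n,\varepsilon)$ be the largest size of a code that, with one decoder, has average error probability at most $\varepsilon$ for every noise in a given class. We treat three settings:

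- **(S1)** all noises satisfying (C1), with shared randomness;
- **(S2)** all i.i.d. noises with $\mathrm EZ_1^2\le q$, with deterministic codes;
- **(S3)** all noises satisfying (C1), with deterministic codes, when $p>q$.

In (S2) and (S3), the noise law may be chosen after the codebook is known. The following is our main result.

**Theorem 3.** *Fix $\bar\varepsilon<1$. There are constants $K,c>0$, depending only on $p$ and $\bar\varepsilon$, such that in each of (S1)–(S3), whenever $\varepsilon\le\bar\varepsilon$ and $L\le cn$,*

$$\Big|\log M^*(n,\varepsilon)-nC+\sqrt{nV}\,Q^{-1}(\varepsilon)-\tfrac12\log n\Big|\le KL,\tag{4.1}$$

$$0\le\log M_G^*(n,\varepsilon)-\log M^*(n,\varepsilon)\le KL.\tag{4.2}$$

*The lower bound on $M^*$ is attained by the receiver (2.2).*

We now relate Theorem 3 to earlier work.

1. For i.i.d. noise with $\mathrm EZ_1^2=q$, $\mathrm EZ_1^4=\beta q^2$ and a finite sixth moment, Scarlett, Tan and Durisi (2017) proved that random spherical codes with nearest neighbor decoding have dispersion exactly $V+p^2(\beta-3)/4$, with remainder $O(\log n)$. Theorem 3 removes the penalty for $\beta>3$ and all moment assumptions beyond the second. It also identifies the third-order term, uniformly over the class.

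2. If $\varepsilon\to0$ and $\log(1/\varepsilon)=o(n)$, the backoff from $nC$ is $(1+o(1))\sqrt{2nV\log(1/\varepsilon)}$. Thus the Gaussian moderate deviation constant is retained too. A term of order $L$ already appears in the Gaussian expansion (Yavas, Kostina and Effros, 2022).

3. The conditioning in (C1) cannot be dropped. For $\varepsilon<1/2$, let $Z$ be zero with probability $1-2\varepsilon$ and $N(0,qI_n/(2\varepsilon))$ otherwise. Then $\mathrm EZ_i^2=q$, but the Gaussian strong converse limits the asymptotic rate to $\frac12\log(1+2\varepsilon p/q)<C$.

Our constants are large, and we make no claim about short blocklengths. We also do not treat deterministic codes for non-i.i.d. noise when $p\le q$. The same power threshold occurs for the Gaussian arbitrarily varying channel (Csiszár and Narayan, 1991).

## 5 Sharpness of the loss

For binary inputs, Gaussian noise is not the worst even for capacity (Shamai and Verdú, 1992). The next result shows that it is not exactly the worst in our setting either, and that (4.2) has the right order when $L$ is large.

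**Theorem 4.** *Suppose $K\sqrt n\le L\le cn$. There is a symmetric density $f$ with variance $q$ such that every code with average error probability at most $\varepsilon$ under i.i.d. noise from $f$ satisfies*

$$\log M\le\log M_G^*(n,\varepsilon)-cL,$$

*even if $f$ is known to the encoder and the decoder.*

## 6 Proofs

We use two facts repeatedly. First, $\tau^k\theta^a$ is as small as we wish for any fixed $k,a>0$. Second, since $n\theta\ge\Lambda^2+\sqrt n/2$,

$$e^{-n\theta}\le K\rho\delta .\tag{6.1}$$

Hence adding $Ke^{-n\theta}$ to a quantity that is at least $\delta$ multiplies it by at most $e^{K\rho}$. We write $\phi$ for the standard normal density.

### Proof of Lemma 1

*Step 1: coupling.* Let $v=-\tilde z/\|\tilde z\|$, or any unit vector if $\tilde z=0$. Take independent $G'\sim N(0,I_n)$ and $g\sim N(0,1)$. Put

$$g'=\langle G',v\rangle,\quad G=G'+(g-g')v,\quad X=\sqrt{np}\,\frac G{\|G\|},\quad W=\psi_{p\tau/4}(\sqrt p\,G'),\quad \omega=X-W.$$

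Then $X$ is uniform on $\mathbb S$. Let $R_0=g'^2+(\|G'\|-\sqrt n)^2+\|\sqrt pG'-W\|^2$. The triangle inequality gives

$$\|\omega\|^2+(\|G\|-\sqrt n)^2\le K(g^2+R_0).\tag{6.2}$$

The first two terms of $R_0$ have bounded exponential moments of a small constant order. For the third, $\mathrm E\exp(\|\sqrt pG'-W\|^2/4)\le(1+Ke^{-c\tau^2})^n\le e^{\Lambda^2}$.

Define $f_1(x,u)=p(u^4-6u^2+3)$, $f_2(x,u)=(pu-x)(u^3-3u)$ and

$$N_k=\sum_if_k(W_i,W_i+\tilde z_i)-\kappa,\qquad k=1,2.$$

If $W_0\sim N(0,p)$, direct calculation gives, for both values of $k$,

$$\mathrm Ef_k(W_0,W_0+\zeta)=p(\zeta^4-6q\zeta^2+3q^2).$$

Clipping $W_0$ changes its moments of order at most four by at most $Ke^{-c\tau^2}$. Hence $|\mathrm EN_k|\le n\theta$, and $(\mathrm EN_k)^2/m\le\Lambda^2$. The summands are independent, bounded by $K\tau^4$, and have variances at most $K(1+\tilde z_i^6)$. Bernstein's inequality yields

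$$\mathrm P(|N_k-\mathrm EN_k|\ge\sqrt{ma})\le2e^{-ca},\qquad 0\le a\le n/\tau^8 .$$

Set $R=R_0+\min\{(N_1^2+N_2^2)/m,\ n/\tau^8\}$. This depends only on $G'$, and Hölder's inequality gives $\mathrm Ee^{cR}\le e^{K\Lambda^2}$. Let

$$\mathcal E=\Big\{g^2+R\le Kn\theta,\ \ \sum_iW_i^6\le16n\Big\}.$$

By the inequalities of Markov and Hoeffding, $\mathrm P(\mathcal E^c)\le Ke^{-n\theta}$. We work on $\mathcal E$ from now on. There $R<n/\tau^8$, so $|N_k|\le\sqrt{mR}$.

*Step 2: clipping.* Let $u=\psi_\tau(X+z)$, $\tilde y=X+\tilde z$ and $d_i=|\tilde y_i-u_i|$. Expanding the square gives

$$\frac{\|X-p\tilde y\|^2-npq}{2pq}=S+\sigma g\frac{\sqrt n}{\|G\|}.\tag{6.3}$$

Call $i$ *ordinary* if $|X_i|\le p\tau/2$. For such $i$, we have $u_i=\psi_\tau(\tilde y_i)$ and

$$(X_i-p\tilde y_i)^2-(X_i-pu_i)^2\ge2pd_i(p\tau-|X_i|)\ge p^2\tau d_i .$$

For every other $i$, $|\omega_i|\ge|X_i|/2$, so $|X_i|$, $\tau$ and $d_i$ are all at most $K|\omega_i|$. Therefore

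$$D_0:=\|X-pu\|^2\le\|X-p\tilde y\|^2-p^2\tau\sum_id_i+K\|\omega\|^2.\tag{6.4}$$

*Step 3: the first correction.* Note that $A=\sum_if_1(X_i,u_i)$, and put $B=\langle pu-X,h\rangle=\sum_if_2(X_i,u_i)$. For ordinary $i$, first replace $u_i$ by $\tilde y_i$, and then expand in $\omega_i$. This gives

$$|f_k(X_i,u_i)-f_k(W_i,W_i+\tilde z_i)|\le K\tau^3d_i+K(1+|W_i|^3+|\tilde z_i|^3)|\omega_i|+K\tau^2\omega_i^2 .$$

For other $i$, the left side is at most $K\tau^3|X_i|\le K\tau^2\omega_i^2$. By Cauchy–Schwarz and (6.2),

$$|A-\kappa|+|B-\kappa|\le\Delta_1+\Delta_2,\qquad \Delta_1=K\sqrt{m(g^2+R)},\quad \Delta_2=K\tau^3\Big(\|\omega\|^2+\sum_id_i\Big).$$

Let $D_1=\|X-pu+\lambda_1h\|^2$, so that $D_1\le D_0-2\lambda_1B+\lambda_1^2H$. We have $\lambda_1^2H\le\lambda_1A$ and $2|\lambda_1|\Delta_1\le\lambda_1^2H/2+2\Delta_1^2/n$. Thus

$$D_1\le D_0-\lambda_1A/2+2\Delta_1^2/n+2\lambda_0\Delta_2 .$$

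For $0\le\nu\le\lambda_0$, we have $\lambda_1A=\min(A^2/H,\lambda_0|A|)\ge\nu|A|-\nu^2H$. Since $|A|\ge|\kappa|-\Delta_1-\Delta_2$, it follows that

$$D_1\le D_0-\nu|\kappa|/2+\nu^2H+3\Delta_1^2/n+3\lambda_0\Delta_2.\tag{6.5}$$

*Step 4: the second correction.* Put $\bar X_i=\min(|X_i|,\tau)$. Either $|X_i|\le2|W_i|$ or $|X_i|\le2|\omega_i|$, so

$$\sum_i|X_i|\bar X_i^5\le64\sum_iW_i^6+4\tau^4\|\omega\|^2\le1025n.\tag{6.6}$$

Splitting according to whether $|X_i|\le p|u_i|/2$ gives $|X_i||u_i|^5\le pu_i^6/2+(2/p)^5|X_i|\bar X_i^5$. If $\lambda_2>0$, we obtain $\langle pu-X,u^5\rangle\ge(2/p)^5(4096-1025)n\ge n$. Hence, in all cases,

$$D_2:=\|X-pu+\lambda_2u^5\|^2\le D_0-2n\lambda_2+n\lambda_2^2\tau^{10}\le D_0-n\lambda_2.\tag{6.7}$$

*Step 5: conclusion.* By convexity, $\|X-\hat x\|^2\le(D_1+D_2)/2$. The negative term in (6.4) absorbs the contribution of $\sum_id_i$ to $\lambda_0\Delta_2$. Combining (6.2)–(6.5) and (6.7),

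$$J\le S+\sigma g\frac{\sqrt n}{\|G\|}+K\frac mn(g^2+R)-\frac{\nu|\kappa|}{8pq}+K\nu^2H-cn\lambda_2.\tag{6.8}$$

Also $|u_i|\le\bar X_i+|\tilde z_i|$ and $|\tilde z_i|\le2|u_i|+2\bar X_i$. With (6.6), these give $H\le Km$ and $m\le K(n+\sum_iu_i^6)$. We may therefore choose $K_1$ so that $m>K_1n$ forces $\lambda_2=\lambda_0$.

If $m\le K_1n$, then $\sigma\le K\sqrt n$. By (6.2), the second term of (6.8) is at most $\sigma g+K(g^2+R)$. This proves (a), with $\mu=\nu/(8pq)$.

If $m>K_1n$, take $\nu=0$. The second and third terms of (6.8) total at most $Kn(\tau\sqrt\theta+\tau^6\theta)$, which is negligible against $n\lambda_0$. This proves (b). ∎

### Proof of Lemma 2

We have $|Q^{(k)}(w)|\le K(1+|w|)^{k-1}\phi(w)$. For $w\le2\Lambda$, Mills' ratio bounds this by $K\Lambda^kQ(w)$. For $w>2\Lambda$, it is at most $Ke^{-w^2/4}\le K\delta$. This proves (a), and hence

$$F(w')\le e^{K\Lambda|w-w'|}F(w).\tag{6.9}$$

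Part (b) follows from (6.9) when $|w|\le4\Lambda$. Otherwise, the increase of $F$ is at most $aw^2\phi(3|w|/4)/\sqrt n\le K\rho\delta$.

For (c), use (6.9) and Jensen's inequality: $\mathrm Ee^{K\theta R}\le(\mathrm Ee^{R/a})^{Ka\theta}\le e^{Ka^2\rho}$. ∎

### Proof of Theorem 1

Since $Q(s_*)\le e^{-n\theta}$, monotonicity and (6.1) reduce the claim to $|s|\le s_*$. Put

$$t=s\sqrt{nV},\qquad t'=t-t^2/n,\qquad \alpha=\theta^{1/3}.$$

Then $|t|\le2n\sqrt\theta$, and both $\sqrt\theta/\alpha$ and $\alpha/\lambda_0$ are small.

Let $S_i$, $U_i$ and $T_i$ be the sums of $\xi_j$, $\xi_j^2$ and $|\xi_j|^3$ over $j\le i$. Direct calculation gives

$$V=\frac{p^2}2+pq,\qquad \sigma^2=npq+2qS,\qquad \kappa=\frac{4q^2}p\Big(U_n-\frac{np^2}2-2pS\Big).\tag{6.10}$$

Choose $K_2$ so that $m\le K_1n$ implies $T_n\le K_2n$. Let $\ell$ be the first $i$ with $U_i>n(V-pq/2)$ or $T_i>K_2n$, and let $\ell=n$ if there is none. As $|\xi_i|\le K\tau^2$, we have $nV-U_\ell\ge npq/4$ and $T_\ell\le Kn$. For $0\le i\le\ell$, define

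$$\Phi_i=\Psi(S_i,U_i),\qquad \Psi(a,b)=F\Big(\frac{t'-a}{\sqrt{nV-b}}\Big).$$

We prove the following two statements.

(a) For every $z$ with $S\le n\alpha$, we have $\mathrm P(J(X,z)\ge t)+\delta\le e^{K\rho}\Phi_\ell$.

(b) Under (C1), we have $\mathrm E\Phi_\ell\le e^{K\rho}F(s)$.

By (C1), the $\xi_i$ are supermartingale differences. Azuma's inequality gives $\mathrm P(S>n\alpha)\le\exp(-cn\alpha^2/\tau^4)\le e^{-n\theta}$. The theorem therefore follows from (a), (b) and (6.1).

*Proof of (a).* In each of the following cases, Lemma 1 gives $J\le-n\alpha/2<t$ on $\mathcal E$.

- If $m>K_1n$, use Lemma 1(b).
- If $m\le K_1n$ and $S<-n\alpha$, use Lemma 1(a) with $\mu=0$.
- If $m\le K_1n$, $|S|\le n\alpha$ and $U_n>n(V-pq/2)$, then $\kappa\ge cn$ by (6.10). Use Lemma 1(a) with $\mu=c\lambda_0$.

In these cases (a) follows from (6.1), because $\Phi_\ell\ge\delta$.

In the remaining case, $\ell=n$, $m\le K_1n$ and $|S|\le n\alpha$. Put $\sigma_U^2=nV-U_n$, $r=t'-S$ and $w=r/\sigma_U$, so that $\Phi_\ell=F(w)$. Both $\sigma$ and $\sigma_U$ are of order $\sqrt n$, and (6.10) gives

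$$|\sigma/\sigma_U-1|\le K_3(|S|+|\kappa|)/n .$$

We apply Lemma 1(a) with $\mu=K_3|r|/n\le2K_3\alpha$. Let

$$w_1=(t-S+\mu|\kappa|-Kn\mu^2)/\sigma,$$

with $K$ as in that lemma. We have $\sigma w\le r+\mu|S|+\mu|\kappa|$, and

$$\mu|S|\le K_3|r|(|r|+2|t|)/n\le t^2/n+Kr^2/n .$$

Since $r+t^2/n=t-S$, the terms in $|\kappa|$ cancel, and $w_1\ge w-Kw^2/\sqrt n$. As $|w|\le K\alpha\sqrt n$, Lemma 2(b) gives $F(w_1)\le e^{K\rho}F(w)$.

On $\mathcal E$, we have $|g|\le K\sqrt{n\theta}$. There the event $J\ge t$ implies

$$g+\min\{Kg^2/\sqrt n,\ |g|/8\}\ge w_2:=w_1-KR/\sqrt n .$$

This in turn implies $g\ge w_2-\min\{4Kw_2^2/\sqrt n,\ |w_2|/4\}$. Indeed, the implication is immediate if $|g|\le2|w_2|$ or $g>2|w_2|$, and the premise fails if $g<-2|w_2|$. Since $g$ and $R$ are independent, Lemma 2(b) and (c) yield

$$\mathrm P(J\ge t,\ \mathcal E)+\delta\le e^{K\rho}\,\mathrm EF(w_2)\le e^{K\rho}F(w_1)\le e^{K\rho}\Phi_\ell .$$

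Adding $\mathrm P(\mathcal E^c)$ and using (6.1) proves (a).

*Proof of (b).* We use Lindeberg's method with the realized quadratic variation as the clock, as in martingale central limit theory (cf. McLeish, 1974). The function $\Psi$ satisfies $\partial_b\Psi=-\frac12\partial_a^2\Psi$. By Lemma 2(a), $|\partial_a^k\Psi|\le K\theta^k\Psi$ for $k\le4$ when $nV-b\ge npq/4$.

For $i\le\ell$ and $|r|\le K\tau^2$, let $f(r)=\Psi(S_{i-1}+r,U_{i-1}+r^2)$. Then

$$f'=\partial_a\Psi-r\,\partial_a^2\Psi,\qquad f''=-2r\,\partial_a^3\Psi+r^2\partial_a^4\Psi .$$

Thus $|f'|\le K\theta f$, so $f(r)\le2f(0)$ and $|f''(r)|\le K\theta^3|r|f(0)$. Put $b_i=f'(0)/f(0)$ for $i\le\ell$, and $b_i=0$ for $i>\ell$. These variables are predictable and lie in $[0,K\theta]$, so $|b_i\xi_i|\le1/2$. Taylor's formula gives

$$\Phi_i\le\Phi_{i-1}(1+b_i\xi_i)\exp(K\theta^3|\xi_i|^3),\qquad i\le\ell .$$

Since $\theta^3T_\ell\le K\rho$, we obtain $\Phi_\ell\le e^{K\rho}\Phi_0\prod_{i\le n}(1+b_i\xi_i)$. The product has expectation at most one, because $b_i\ge0$ and $\xi_i$ has nonpositive conditional mean. Finally, $\Phi_0=F(s-s^2\sqrt{V/n})\le e^{K\rho}F(s)$ by Lemma 2(b). ∎

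### Proof of Lemma 3

We can write $\cot\Theta_G=(\sqrt{np/q}-g)/\chi$, where $g\sim N(0,1)$ and $\chi^2\sim\chi^2_{n-1}$ are independent. With $T=\sqrt2(\chi-\sqrt n)$, the event $\Theta_G\ge\gamma_s$ says that $(g,T)$ lies in the half-plane

$$\mathcal H=\big\{(a,b):a+b\cot\gamma_s/\sqrt2\ge\sqrt n(\sqrt{p/q}-\cot\gamma_s)\big\}.$$

Its standard Gaussian measure is $Q(s')$, where Taylor expansion gives

$$s'=\frac{\sqrt n(\sqrt{p/q}-\cot\gamma_s)}{(1+\frac12\cot^2\gamma_s)^{1/2}}=s+O(s^2/\sqrt n).$$

The density of $\chi$ is proportional to $r^{n-2}e^{-r^2/2}$. By Stirling's formula, the density of $T$ at $b\ge-\sqrt{n/2}$ is at least $\phi(b)\exp\{-K(1+|b|^3)/\sqrt n\}$.

Under the standard Gaussian law conditioned on $\mathcal H$, the mean of $|b|^3$ is at most $K(1+s'_+)^3$. The conditional probability of $b<-\sqrt{n/2}$ is thus at most $K(1+s'_+)^3n^{-3/2}\le1/2$. Removing this event and applying Jensen's inequality, we get

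$$\mathrm P(\Theta_G\ge\gamma_s)\ge Q(s')\exp\{-K(1+s'_+)^3/\sqrt n\}.$$

If $s'\le2\Lambda$, the last factor is at least $e^{-K\rho}$. Otherwise, the right side differs from $Q(s')$ by at most $Ks'^3Q(s')/\sqrt n\le K\rho\delta$. In both cases, $F(s')\le e^{K\rho}\{\mathrm P(\Theta_G\ge\gamma_s)+\delta\}$. Lemma 2(b) gives $F(s)\le e^{K\rho}F(s')$. ∎

### Proof of Theorem 2

We may assume $M\ge2$. Fix a message $j$. Then $X=O\mathbf x_j$ is uniform on $\mathbb S$ and independent of $Z$. Let $\Theta$ be the angle between $X$ and $\hat x(X+Z)$, with $\Theta=\pi$ if $\hat x=0$.

If $\Theta\ge\gamma_s$, then $\|X-\hat x\|^2\ge np\sin^2\gamma_s$, which means $J\ge s\sqrt{nV}$. Theorem 1 and Lemma 3 give

$$\mathrm P(\Theta\ge\gamma)+\delta\le e^{K\rho}\{\mathrm P(\Theta_G\ge\gamma)+\delta\}\tag{6.11}$$

for $\gamma_{-s_*}\le\gamma\le\gamma_{s_*}$. By monotonicity, $Q(s_*)\le e^{-n\theta}$ and (6.1), this extends to all $\gamma\in[0,\pi]$.

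The decoding region of $\mathbf x_j$ is an open convex cone that contains $\mathbf x_j$. Let $e_j(\gamma)$ be the probability that a uniformly chosen direction at angle $\gamma$ from $\mathbf x_j$ lies outside this cone. By convexity, $e_j$ is nondecreasing, and $e_j(\pi)=1$.

Given $(X,Z)$, the direction of $O^T\hat x$ is uniform among those at angle $\Theta$ from $\mathbf x_j$. So the error probability of message $j$ is $\mathrm Ee_j(\Theta)$. Its maximum likelihood error probability under Gaussian noise is $\mathrm Ee_j(\Theta_G)$. Since $\Theta_G$ has no atoms, integrating (6.11) over the level sets of $e_j$ gives

$$\mathrm Ee_j(\Theta)+\delta\le e^{K\rho}\{\mathrm Ee_j(\Theta_G)+\delta\}.$$

Now average or maximize over $j$. As $\delta\le\varepsilon$, the error probability is at most $\varepsilon(2e^{K\rho}-1)\le\varepsilon e^{2K\rho}$. ∎

### Proof of Theorem 3

Constants may now depend on $\bar\varepsilon$. Put $s_0=Q^{-1}(\varepsilon)$ and $s_\pm=s_0\pm K_4\Lambda^2/\sqrt n$. We first choose $K_4$ large, and then the bound on $\theta$ small. We have $|s_0|\le K\Lambda$, and $\phi/Q$ lies between $c\Lambda$ and $K\Lambda$ within distance $c\Lambda$ of $s_0$. Hence

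$$\delta\le Q(s_+)\le\varepsilon e^{-cK_4\rho},\qquad Q(s_-)\ge\varepsilon e^{cK_4\rho}.\tag{6.12}$$

Let $\mathrm{cap}(\gamma)$ be the normalized area of a spherical cap of half-angle $\gamma$. Integrating $\sin^{n-2}$ gives, for $\gamma<\pi/2$,

$$cn^{-1/2}\sin^{n-1}\gamma\le\mathrm{cap}(\gamma)\le Kn^{-1/2}\sin^{n-1}\gamma/\cos\gamma.\tag{6.13}$$

*Step 1: converse.* Gaussian noise belongs to each class, and shared randomness does not reduce the optimal average error of a single channel. Thus $M^*\le M_G^*$.

The cone-packing bound of Shannon (1959) states that $M$ codewords on $\mathbb S$ have Gaussian average error at least $\mathrm P(\Theta_G>\gamma^*)$, where $\mathrm{cap}(\gamma^*)=1/M$. By Lemma 3, (6.12) and $\delta\le\varepsilon$, we have $\mathrm P(\Theta_G\ge\gamma_{s_-})>\varepsilon$. A spherical code with error at most $\varepsilon$ therefore has $M\le1/\mathrm{cap}(\gamma_{s_-})$. By (6.13),

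$$\log M\le nC-\sqrt{nV}s_0+\tfrac12\log n+KL .$$

A code in the ball becomes a spherical code of length $n+1$ after one coordinate is appended. This changes the bound by $O(1)$, so the bound holds for $M_G^*$. Both (4.1) and (4.2) now follow from a matching lower bound on $M^*$.

*Step 2: random codes.* Put $t=s_+\sqrt{nV}$, $r_0^2=npq+2pqt$ and $M=\lfloor c\sqrt n\,e^{nC-t}\rfloor$. This $M$ has the required size. With $D(x,z)=\|x-\hat x(x+z)\|$, define

$$k_1(x,z)=1\{D(x,z)>r_0\},$$

$$k_2(x,x',z)=1\{D(x,z)\le r_0,\ \|x'-\hat x(x+z)\|\le D(x,z)+2/n\}.$$

A ball of radius $r<\sqrt{np}$ meets $\mathbb S$ inside a cap with $\sin\gamma=r/\sqrt{np}$. For $X'$ uniform on $\mathbb S$, (6.13) and $1+a\le e^a$ give

$$\mathrm Ek_2(x,X',z)\le Kn^{-1/2}e^{J(x,z)-nC}\,1\{J(x,z)\le t\}.$$

If the constant in $M$ is small and $X,X'$ are independent, then for every $z$,

$$\mathrm Ek_1(X,z)+16M\,\mathrm Ek_2(X,X',z)\le\mathrm E\min\{1,e^{J(X,z)-t}\}.\tag{6.14}$$

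Define $\Gamma(z)=\mathrm E\min\{1,e^{J(X,z)+1-t}\}+K\rho\delta$. If $E_0$ is an independent standard exponential variable, then

$$\mathrm E\Gamma(Z)=\mathrm P(J+1+E_0\ge t)+K\rho\delta\le e^{K\rho}F(s_+)-\delta\le e^{2K\rho}Q(s_+)\le\varepsilon.\tag{6.15}$$

Here we used Theorem 1, Lemma 2(c) and (6.12). By the union bound and (6.14), a code of $M$ independent uniform codewords has error at most $\Gamma(z)$ at each $z$. This settles (S1).

*Step 3: the influence of one codeword.* For deterministic codes, we combine averaging over permutations (Ahlswede, 1986) with concentration of the codebook (Csiszár and Narayan, 1991). Let $\pi$ be a uniform permutation of the coordinates in (S2), and the identity in (S3). In both settings, $\pi Z$ has the law of $Z$. By (6.15), it suffices to find one codebook whose error under the noise $\pi z$ is at most $\Gamma(z)$ for every $z$.

Draw the codewords independently from the uniform law on $\mathbb S$ conditioned on $|\sum_ix_i|\le np/2$. The excluded set has probability at most $2e^{-cn}\le e^{-n\theta}$. Write $\mathrm E'$ for expectation under the conditioned law. For fixed $z$, let $\bar k_1$ and $\bar k_2$ be the averages over $\pi$ of $k_1$ and $k_2$ at $\pi z$. We claim that every admissible codeword $x'$ satisfies

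$$k^*(x'):=\mathrm E'\bar k_2(X,x')\le e^{-n\theta}.\tag{6.16}$$

In (S3), $k_2=1$ implies $\|X-x'\|\le2r_0+2/n$. Hence $\langle X,x'\rangle\ge np(1-2q)-Kn\theta\ge cn$. This has probability at most $2e^{-cn}$.

In (S2), the vector $v=\hat x(X+\pi z)$ has a permutation-invariant law, and $\|v\|_\infty\le2\tau$. If $k_2=1$, then

$$2\langle x',v\rangle\ge np-(r_0+2/n)^2+\|v\|^2\ge np^2/2+\|v\|^2 .$$

Given the multiset of entries of $v$, the mean of the left side is at most $p\sqrt n\|v\|\le np^2/4+\|v\|^2$. Reveal the entries $v_i$ in order of decreasing $|x_i'|$. Comparing arrangements that differ by a transposition shows that the Doob martingale of $\langle x',v\rangle$ has increments at most $8\tau|x_i'|$. Azuma's inequality bounds the probability by $e^{-cn/\tau^2}$. This proves (6.16).

*Step 4: one codebook for all noises.* For $x\in\mathbb S$, clipping $z$ at level $\tau+\sqrt n$ does not change $\hat x(x+\pi z)$. The map (2.2) is Lipschitz with constant at most $n^K$. So there is a set $\mathcal Z$ of at most $e^{Kn\log n}$ points such that every $z$ has some $z'\in\mathcal Z$ with

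$$\|\hat x(x+\pi z)-\hat x(x+\pi z')\|\le1/n\qquad\text{for all }x\in\mathbb S\text{ and all }\pi .$$

In particular, $|J(x,z)-J(x,z')|\le1$. With the kernels evaluated at $z'$, the average error under $\pi z$ is at most

$$\frac1M\sum_j\Big[\bar k_1(\mathbf x_j)+\min\Big\{1,\sum_{l<j}\bar k_2(\mathbf x_j,\mathbf x_l)\Big\}+\min\Big\{1,\sum_{l>j}\bar k_2(\mathbf x_j,\mathbf x_l)\Big\}\Big].\tag{6.17}$$

Fix $z'$ and put $\eta=\delta/n$. We have three estimates.

- By Hoeffding's inequality, the average of the first terms exceeds $\mathrm E'\bar k_1+\eta$ with probability at most $e^{-2M\eta^2}$.
- Given the earlier codewords, the second term has mean at most $\sum_{l<j}k^*(\mathbf x_l)$. By Azuma's inequality, its average exceeds $\sum_lk^*(\mathbf x_l)+\eta$ with probability at most $e^{-M\eta^2/2}$. Reversing the order gives the same bound for the third terms.
- By (6.16), $\mathrm E'\exp(e^{n\theta}k^*)\le\exp(2e^{n\theta}\mathrm E'k^*)$. So $\sum_lk^*(\mathbf x_l)$ exceeds $2M\,\mathrm E'k^*+\eta$ with probability at most $\exp(-\eta e^{n\theta})$.

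Since $M\ge e^{nC/2}$, $\delta=e^{-n\theta^2}$ and $\eta e^{n\theta}\ge e^{\sqrt n/2}/n$, each probability is at most $e^{-n^2}$. Some codebook therefore satisfies all the estimates for all $z'\in\mathcal Z$. For this codebook, (6.17) is at most

$$\mathrm E'\bar k_1+4M\,\mathrm E'k^*+5\eta\le\mathrm Ek_1(X,z')+16M\,\mathrm Ek_2(X,X',z')+e^{-n\theta}+5\eta\le\Gamma(z).$$

The first inequality removes the conditioning and uses that (2.2) commutes with permutations. The second uses (6.14) and (6.1). This settles (S2) and (S3). ∎

### Proof of Theorem 4

Rescale to noise variance one and input power $P=p/q$. For small $\Delta>0$, let

$$E(\Delta)=\min\Big\{\frac{Pa^2+v-1-\log v}2:\ \frac12\log\Big(1+\frac{(1-a)^2P}v\Big)=C-\Delta\Big\}.$$

This is the Gaussian sphere-packing exponent at rate $C-\Delta$. The formula of Shannon (1959) is recovered by setting $\sin\gamma=e^{\Delta-C}$, $\sqrt v=r\sin\gamma$ and $(1-a)\sqrt P=r\cos\gamma$, and minimizing over $r$.

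The objective has a nondegenerate minimum at $(a,v)=(0,1)$, with diagonal Hessian. Both partial derivatives of the constraint are negative there. By the implicit function theorem, the minimizer satisfies $a\asymp v-1\asymp\Delta$. Moreover, $E(\Delta)\asymp\Delta^2$ and $E'(\Delta)\asymp\Delta$.

The random coding bound (Gallager, 1968, Sections 7.3–7.4) provides, uniformly for small $\Delta$, Gaussian codes with at least $e^{n(C-\Delta)}$ codewords and error at most $n^Ke^{-nE(\Delta)}$. Define $\Delta_0$ by $nE(\Delta_0)=L+K\log n$. Then

$$\log M_G^*\ge n(C-\Delta_0),\qquad n\Delta_0^2\asymp L.\tag{6.18}$$

*Step 1: the noise.* Let $b(z)=\frac32-2e^{1/2}\cos z+\frac12e^2\cos2z$. For $g\sim N(0,1)$, we have $\mathrm Eb(\mu+g)=(1-\cos\mu)^2$. Its value and second derivative vanish at zero, so $\mathrm Eb(g)=\mathrm Eg^2b(g)=0$. Thus, for small $\eta>0$, $f=\phi\,(1+\eta b)$ is a symmetric density with variance one, and its relative entropy satisfies $D(f\|\phi)\le K\eta^2$. For $1\le v\le2$ and all $\mu$, Jensen's inequality gives

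$$B(\mu,v):=\mathrm Eb(\mu+\sqrt vg)=\mathrm E\{1-\cos(\mu+\sqrt{v-1}\,g)\}^2\ge c(v-1)^2 .$$

Let $\zeta\sim f$. The relative entropy of the law of $\mu+\sqrt v\zeta$ with respect to $f$ equals

$$\frac{\mu^2+v-1-\log v}2-\Xi,\qquad \Xi=\mathrm E\log\frac{1+\eta b(\mu+\sqrt v\zeta)}{1+\eta b(\zeta)} .$$

The function $\Xi(\eta,\mu,v)$ has bounded derivatives of each order for small $|\eta|$, real $\mu$ and $1/2\le v\le2$. At $\eta=0$, we have $\Xi=0$ and $\partial_\eta\Xi=B$. For each $\eta$, both $\Xi$ and its gradient in $(\mu,v)$ vanish at $(0,1)$, because $\Xi$ is the difference of two nonnegative smooth functions that vanish there. Taylor's formula gives

$$\Xi\ge c\eta(v-1)^2-K\eta^2\{\mu^2+(v-1)^2\}.\tag{6.19}$$

*Step 2: change of measure.* Let $(a,v)$ attain $E(\Delta)$. Consider the test channel $y_i=(1-a)x_i+\sqrt v\zeta_i$, with $\zeta_i$ i.i.d. from $f$. Under this channel, the following hold for every codeword.

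- The log-likelihood ratio against i.i.d. $N(0,v+(1-a)^2P)$ outputs has mean at most $n(C-\Delta)+Kn\eta^2$ and variance at most $Kn$.
- The log-likelihood ratio against the true channel has mean at most $nE(\Delta)-cn\eta\Delta^2$, by (6.19) with $\mu=-ax_i$. Its variance is at most $Kn\Delta^2$, because $\log(1+\eta b)$ is Lipschitz and $\sum_ia^2x_i^2+n(v-1)^2\le Kn\Delta^2$.

For any $t$, the probability of correct decoding is at most $e^t/M$ plus the probability that the first ratio exceeds $t$. By Chebyshev's inequality, a code with

$$\log M\ge n(C-\Delta)+Kn\eta^2+K\sqrt n\tag{6.20}$$

has average error at least $1/2$ on the test channel. Applying Chebyshev's inequality to the second ratio and changing measure, its error on the true channel is at least

$$\tfrac14\exp\{-nE(\Delta)+cn\eta\Delta^2-K\sqrt n\Delta\}.\tag{6.21}$$

*Step 3: choice of parameters.* Take $\eta=c_1\Delta_0$ and $\Delta=\Delta_0(1+c_2\eta)$. First choose $c_2$ so small that $n\{E(\Delta)-E(\Delta_0)\}$ is at most half of the term $cn\eta\Delta^2$ in (6.21). Then choose $c_1$ so small that the term $Kn\eta^2$ in (6.20) is at most $n(\Delta-\Delta_0)/2$.

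The exponent in (6.21) is now at least $-L-K\log n+cn\Delta_0^3-K\sqrt n\Delta_0$. When $L/\sqrt n$ exceeds a large constant, (6.21) is therefore larger than $\varepsilon$. So every code with error at most $\varepsilon$ violates (6.20). By (6.18), such a code satisfies

$$\log M\le n(C-\Delta_0)-cn\Delta_0^2+K\sqrt n\le\log M_G^*-cL .\qquad∎$$

## References

Ahlswede, R. (1986). Arbitrarily varying channels with states sequence known to the sender. *IEEE Trans. Inform. Theory* 32.

Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré Probab. Statist.* 48.

Csiszár, I. and Narayan, P. (1991). Capacity of the Gaussian arbitrarily varying channel. *IEEE Trans. Inform. Theory* 37.

Fan, J., Li, Q. and Wang, Y. (2014). Robust estimation of high-dimensional mean regression. arXiv:1410.2150.

Gallager, R. G. (1968). *Information Theory and Reliable Communication.* Wiley.

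Hayashi, M. (2009). Information spectrum approach to second-order coding rate in channel coding. *IEEE Trans. Inform. Theory* 55.

Huber, P. J. (1964). Robust estimation of a location parameter. *Ann. Math. Statist.* 35.

Kosut, O. and Kliewer, J. (2018). Finite blocklength and dispersion bounds for the arbitrarily-varying channel. arXiv:1801.03594.

Lapidoth, A. (1996). Nearest neighbor decoding for additive non-Gaussian noise channels. *IEEE Trans. Inform. Theory* 42.

McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* 2.

Polyanskiy, Y. (2013). On dispersion of compound DMCs. *Proc. Allerton Conference.*

Polyanskiy, Y., Poor, H. V. and Verdú, S. (2010). Channel coding rate in the finite blocklength regime. *IEEE Trans. Inform. Theory* 56.

Scarlett, J., Tan, V. Y. F. and Durisi, G. (2017). The dispersion of nearest-neighbor decoding for additive non-Gaussian channels. *IEEE Trans. Inform. Theory* 63.

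Shamai, S. and Verdú, S. (1992). Worst-case power-constrained noise for binary-input channels. *IEEE Trans. Inform. Theory* 38.

Shannon, C. E. (1948). A mathematical theory of communication. *Bell System Tech. J.* 27.

Shannon, C. E. (1959). Probability of error for optimal codes in a Gaussian channel. *Bell System Tech. J.* 38.

Shomorony, I. and Avestimehr, A. S. (2013). Worst-case additive noise in wireless networks. *IEEE Trans. Inform. Theory* 59.

Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* 9.

Tan, V. Y. F. and Tomamichel, M. (2015). The third-order term in the normal approximation for the AWGN channel. *IEEE Trans. Inform. Theory* 61.

Wang, Y., Bai, L., Wu, Z. and Zhou, L. (2024). Achievable second-order asymptotics for MAC and RAC with additive non-Gaussian noise. arXiv:2410.10312.

Wang, Y. and Zhang, W. (2020). Generalized nearest neighbor decoding. arXiv:2010.06791.

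Yavas, R. C., Kostina, V. and Effros, M. (2022). Third-order analysis of channel coding in the small-to-moderate deviations regime. arXiv:2203.01418.

Zhou, L., Tan, V. Y. F. and Motani, M. (2017). The dispersion of mismatched joint source-channel coding for arbitrary sources and additive channels. arXiv:1711.11206.
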